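\documentclass[onecolumn]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,cite}
\newenvironment{proof}{\begin{IEEEproof}}{\end{IEEEproof}}
\newcommand*{\QEDA}{\hfill\ensuremath{\blacksquare}}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\def\vv{\boldsymbol{v}}
\def\Hm{\boldsymbol{H}}

\begin{document}

\title{Exact Limits of Cloud and Cache-Aided Interference Management\\ with Multi-Antenna Edge Nodes: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In a fog radio access network, Edge Nodes (ENs) can jointly precode a packet only if each of them has cached it or fetched it from the cloud. For multi-antenna ENs with uncoded caching, uncoded fronthauling and one-shot linear precoding, Zhang and Simeone determined the minimum Normalized Delivery Time (NDT) up to a factor of $3/2$ for serial transmission and of $2$ for pipelined transmission, and exactly in certain regimes. This paper gives a short, self-contained proof of their theorem by computing the minimum NDT exactly, for all parameters and in both modes. The converse counts packet copies for a single demand vector and applies Jensen's inequality once. It is matched by a single cyclic scheme. The exact formula also shows that the serial NDT achieved by Zhang and Simeone is within a factor of $13/9$ of the optimum, and that this constant cannot be reduced.
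\end{abstract}

\section{Introduction}
Storing popular contents at the Edge Nodes (ENs) of a cellular network shortens their delivery in two ways. A cached packet need not be fetched from the cloud, and a packet known to several ENs can be sent by cooperative Zero-Forcing (ZF). In a Fog Radio Access Network (F-RAN), the cloud can create further copies of a packet over fronthaul links once the demands are known. Each such copy costs time on the fronthaul and may save time on the wireless channel.

Zhang and Simeone \cite{ZS} analyzed this trade-off for multi-antenna ENs that handle uncoded packets and use one-shot linear precoding. Their main theorem gives an explicit Normalized Delivery Time (NDT) $\delta_{ach}$ for serial fronthaul-edge transmission, and compares it with the minimum NDT $\delta^*$ as
\begin{align}\label{eq:ZS}
\delta^*\le\delta_{ach}\le\tfrac32\,\delta^*
\end{align}
for all system parameters, with $\delta_{ach}=\delta^*$ in certain regimes \cite[Propositions 3--6]{ZS}. A companion statement, with a factor of $2$, holds for pipelined transmission \cite[Propositions 7--10]{ZS}. We prove both by first finding the minimum NDT itself, which turns out to be easier than approximating it.

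\textbf{Related Work:}
The use of transmitter caches against interference goes back to Maddah-Ali and Niesen \cite{MN}, and the one-shot linear model is that of Naderializadeh, Maddah-Ali and Avestimehr \cite{NMA}. The NDT analysis of F-RANs, including block-Markov pipelining, is due to Sengupta, Tandon and Simeone \cite{STS}.

The converse in \cite{ZS} builds on \cite{NMA}. It sets up an integer program indexed by the subsets of ENs, averages it over the demand vectors, and relaxes it by the Cauchy--Schwarz inequality. Since the resulting bound is not tight, \eqref{eq:ZS} is then obtained through a second lower bound, constructed from subgradients, and a case analysis. Reference \cite{SZSKM} extends this converse to users with caches, again with a factor of $3/2$.

For networks without fronthaul links, Lampiris, Bazco-Nogueras and Elia \cite{LBE} made the converse of \cite{NMA} tight by symmetrization and convexity. Applying Jensen's inequality to the convex envelope of a cost that is defined at integer replication levels is standard in coded caching with uncoded placement; see \cite{YMA} and the related converse in \cite{WTP}. We borrow this device. We also borrow the ZF limit on the size of a block and the resulting count of blocks from \cite{NMA,ZS}, and the cyclic clusters of ENs and users from \cite{ZS}. All of these are proved below. To our knowledge, it has not been noted before that they yield the exact NDT in the presence of fronthaul links.

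\textbf{Main contributions:}
\begin{itemize}
\item We give a converse that needs one demand vector and no optimization program. A packet is held by an \emph{integer} number $j$ of ENs, so its wireless cost may be interpolated linearly between integers before averaging. The Cauchy--Schwarz step in \cite{ZS} amounts to using the hyperbola below this polygon, and this is where that bound loses tightness.
\item We match the converse with one scheme, which replaces the separate edge-only, fronthaul-only and mixed constructions of \cite{ZS}. Packets are first assigned to ENs; each EN caches as many of its packets as it can and fetches the others.
\item We deduce the exact minimum NDT in both modes. The factors $3/2$ and $2$ then reduce to the cost of rounding one number, and the former improves to the sharp value $13/9$.
\end{itemize}
Section~\ref{sec:model} recalls the model, and Section~\ref{sec:ach} presents the scheme. Section~\ref{sec:serial} contains the converse, the minimum NDT and inequality \eqref{eq:ZS}. Section~\ref{sec:pipe} treats pipelined transmission, and Section~\ref{sec:con} concludes.

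\textbf{Notation:}
We write $[K]=\{1,\dots,K\}$ and $(x)^+=\max\{x,0\}$. The lower convex envelope of a function of the cache size is denoted by l.c.e. A positive number divided by zero is $\infty$, and $\infty\cdot0=0$.

\section{System Model and Performance Metric}\label{sec:model}

\subsection{System Model}
The model is that of \cite{ZS}. There are $K_T$ ENs with $n_T$ antennas each, $K_R$ single-antenna users, and a cloud that stores $N\ge K_R$ files. A policy cuts every file into $F$ equal packets, for an $F$ of its choice. Before the demands are known, each EN caches at most $\mu F$ packets of each file, where $\mu\in[0,1]$. Each user then requests one file, and the cloud sends a set $\mathcal F_i$ of packets to EN $i$ over a dedicated fronthaul link. An EN \emph{holds} a packet if it has cached or received it. The \emph{multiplicity} of a packet is the number of ENs that hold it. Repeated requests may be served as if they were for different files.

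Wireless delivery takes $B$ blocks, during which every user must obtain all the packets of its file. A block serves a set $R$ of users with one packet each. The packet for user $k\in R$ is linearly precoded, with full channel knowledge, by the set $S_k$ of ENs that hold it, using a vector $\vv_k\in\mathbb C^{n_T|S_k|}$. Let $\Hm_{R,S}$ be the $|R|\times n_T|S|$ channel matrix from the ENs in $S$ to the users in $R$ in this block. Reception must be free of interference, that is,
\begin{align}\label{eq:zf}
\text{for each }k\in R,\text{ the vector }\Hm_{R,S_k}\vv_k\text{ is nonzero at user }k\text{ and zero at the other users of }R.
\end{align}
After the precoders are scaled to meet the power constraint $P$, each served user has rate $\log P+o(\log P)$. The channels are in general position, meaning that every matrix $\Hm_{R,S}$ has full rank.\footnote{This is how we read the linear independence assumption of \cite{ZS}. It holds almost surely when the channel coefficients have a joint density.}

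\subsection{Performance Metric: NDT}
Each fronthaul link has rate $r\log P$, with $r\ge0$. The unit of time is the time needed to send one file at rate $\log P$. In the limit of large files and large $P$, the fronthaul and edge transmissions last
\begin{align}
\delta_F=\frac1r\max_{i\in[K_T]}\frac{|\mathcal F_i|}{F}\qquad\text{and}\qquad\delta_E=\frac BF.
\end{align}
Under serial transmission, the NDT of a policy is the largest value of $\delta_F+\delta_E$ over the demand vectors. The minimum NDT $\delta^*(\mu,r)$ is the l.c.e.\ of the infimum of the NDT over all policies.

We will use the abbreviations
\begin{align}
t=\mu K_T,\qquad a=\frac{K_R}{n_T},\qquad \rho=\frac{K_Tr}{n_T},\qquad c=\frac{K_R}{K_Tr}=\frac a\rho,\qquad M=\min\{K_T,\lceil a\rceil\}.
\end{align}
Let $u(j)=\min\{jn_T,K_R\}$. Define the \emph{edge cost}
\begin{align}\label{eq:e}
e(j)=\frac{K_R}{u(j)}=\max\Big\{\frac aj,1\Big\},\qquad j\in[K_T],
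\end{align}
and extend $e$ to the interval $[1,K_T]$ by \emph{linear interpolation between consecutive integers}. Since $\max\{a/x,1\}$ is convex and non-increasing, so is $e$, and $e(x)\ge\max\{a/x,1\}$. Moreover, $e$ is constant on $[M,K_T]$. Finally, define the \emph{fronthaul cost}
\begin{align}\label{eq:f}
f(x)=c\,(x-t)^+ .
\end{align}

\section{Achievable NDT}\label{sec:ach}
In this section, we show that $e(x)$ and $f(x)$ are the latencies of a scheme with average multiplicity $x$.

\subsection{Achievable Edge and Fronthaul NDTs}
\begin{proposition}\label{pro:ach}
For every $x\in[1,K_T]$ with $f(x)<\infty$ and every $\epsilon>0$, some policy has $\delta_E\le e(x)+\epsilon$ and $\delta_F\le f(x)+\epsilon$ for all demand vectors.
\end{proposition}
\begin{proof}
See Section~\ref{sec:achproof}.
\end{proof}

The wireless channel enters this result, and the converse, only through the following fact (cf.\ \cite[Lemma 3]{NMA} and \cite[Lemma 1]{ZS}).

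\begin{lemma}\label{lem:zf}
Precoders satisfying \eqref{eq:zf} exist if and only if $|R|\le u(|S_k|)$ for every $k\in R$.
\end{lemma}
\begin{proof}
The bound $|R|\le K_R$ always holds. If $|R|\le n_T|S_k|$, then $\Hm_{R,S_k}$ is surjective, and a suitable $\vv_k$ exists. Otherwise $\Hm_{R\setminus\{k\},S_k}$ is injective, so nulling the packet at the other users forces $\vv_k=0$.
\end{proof}

\subsection{Example}
Take $K_T=4$, $n_T=2$, $K_R=8$, $\mu=1/4$, $r=1$ and $x=3/2$. Cut each file into eight parts of four packets, so that $F=32$. Assign four parts to the single ENs, and four to the pairs $\{1,2\}$, $\{2,3\}$, $\{3,4\}$ and $\{4,1\}$. Each EN is assigned $12$ packets per file. It caches $8$ of them and fetches the other $4$ for each of the eight requests, so $\delta_F=1=f(3/2)$. A single EN serves two users at a time and needs $16$ blocks for its part of the eight files, while a pair serves four users and needs $8$ blocks. Hence $\delta_E=(4\cdot16+4\cdot8)/32=3=e(3/2)$.

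\subsection{Proof of Proposition~\ref{pro:ach}}\label{sec:achproof}
By approximating $x$ from below, we may assume that it is rational. It is then the mean of some integers $j_1,\dots,j_Q\in\{\lfloor x\rfloor,\lceil x\rceil\}$. Let $U$ be a common multiple of the numbers $u(j_q)$. Cut each file into parts of $U$ packets, indexed by $(q,i)\in[Q]\times[K_T]$, so that $F=QK_TU$. Assign part $(q,i)$ to ENs $i+1,\dots,i+j_q$, with indices modulo $K_T$.

Each EN is assigned $U\sum_qj_q=xF/K_T$ packets of each file. It caches as many of these as it can, and receives the others from the cloud if the file is requested. If $x\le t$, nothing needs to be sent. Otherwise $r>0$, and
\begin{align}
\delta_F\le\frac{K_R}{Fr}\Big(\frac{xF}{K_T}-\lfloor\mu F\rfloor\Big)\le f(x)+\frac{K_R}{Fr},
\end{align}
where the last term is made small by taking $U$ large.

To deliver part $(q,i)$ of the requested files, put $u=u(j_q)$ and, for each $k\in[K_R]$, serve users $k+1,\dots,k+u$ (modulo $K_R$) during $U/u$ blocks. This is possible by Lemma~\ref{lem:zf}. Each user is served for $u$ values of $k$, and thus receives its $U$ packets. The part takes $K_RU/u=Ue(j_q)$ blocks. Therefore $\delta_E=\frac1Q\sum_qe(j_q)=e(x)$, because $e$ is linear between $\lfloor x\rfloor$ and $\lceil x\rceil$. \QEDA

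\section{Normalized Delivery Time Analysis}\label{sec:serial}
In this section, we show that no policy improves on Proposition~\ref{pro:ach}, and we deduce the minimum NDT and \eqref{eq:ZS}.

\subsection{Lower Bound on the Minimum NDT}
\begin{proposition}\label{pro:con}
For every policy, there are a demand vector and a number $x\in[1,K_T]$ for which $\delta_E\ge e(x)$ and $\delta_F\ge f(x)$.
\end{proposition}
\begin{proof}
The caches contain at most $tNF$ packet copies in total. Let the users request the $K_R$ distinct files with the fewest cached copies; these files account for at most $tK_RF$ of them. For each of the $K_RF$ requested packets $p$, let $j_p\in[K_T]$ be its multiplicity at the end of the delivery, and let $x$ be the mean of the $j_p$.

The $K_T$ fronthaul links supply at least $(x-t)^+K_RF$ copies. One link carries at least a fraction $1/K_T$ of these, so $\delta_F\ge f(x)$.

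If a block delivers $s$ packets, each of them has $u(j_p)\ge s$ by Lemma~\ref{lem:zf}. The numbers $1/u(j_p)$ thus sum to at most $1$ within each block. Every requested packet is delivered in some block, so
\begin{align}
\delta_E=\frac BF\ge\frac1F\sum_p\frac1{u(j_p)}=\frac1{K_RF}\sum_pe(j_p)\ge e(x)
\end{align}
by Jensen's inequality.
\end{proof}

Like the converse in \cite{ZS}, this proof uses only the total cache size $\mu NF$ of each EN. All our results therefore remain true if an EN may divide its cache unequally among the files.

\subsection{Minimum NDT}
Let $m_0$ be the smallest $j\in[K_T]$ that minimizes $e(j)+cj$, with $m_0=1$ if $r=0$. This is the multiplicity beyond which one more copy saves no more time on the edge than it costs on the fronthaul. Note that $m_0\le M$.

\begin{proposition}\label{pro:exact}
For all $\mu\in[0,1]$ and $r\ge0$, the minimum NDT under serial transmission is
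\begin{align}\label{eq:exact}
\delta^*(\mu,r)=\min_{1\le x\le K_T}\{e(x)+f(x)\}=e(\max\{m_0,t\})+c\,(m_0-t)^+ .
\end{align}
\end{proposition}
\begin{proof}
By Propositions~\ref{pro:ach} and~\ref{pro:con}, the middle expression is the infimum of the NDT over all policies. It is convex in $t$, since $e(x)+c(x-t)^+$ is jointly convex in $(x,t)$, and so the l.c.e.\ leaves it unchanged. As $e$ is non-increasing, the minimum may be restricted to $x\ge t$. For $r=0$, this gives the claim. For $r>0$, the objective becomes $e(x)+cx-ct$. This function is convex and piecewise linear with a minimum at $m_0$, so the best $x\ge t$ is $\max\{m_0,t\}$.
\end{proof}

The scheme of \cite{ZS} uses, in place of $m_0$, the integer $m\in[M]$ that is nearest to $\sqrt\rho$, with ties broken in either way. Its NDT \cite[Proposition 3]{ZS} is\footnote{Our $m$ and $M$ are denoted by $m(r)$ and $m_{max}$ in \cite{ZS}. As stated in the discussion of that proposition, the fronthaul term is zero when $t\ge m$.}
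\begin{align}\label{eq:ach}
\delta_{ach}(\mu,r)=\text{l.c.e.}\;A(\lfloor t\rfloor),\qquad\text{where}\quad A(i)=e(\max\{m,i\})+c\,(m-i)^+ .
\end{align}
Comparing \eqref{eq:ach} with \eqref{eq:exact} gives \eqref{eq:ZS} in the following stronger form.

\begin{proposition}\label{pro:gap}
For all $\mu\in[0,1]$ and $r\ge0$, we have
\begin{align}
\delta^*(\mu,r)\le\delta_{ach}(\mu,r)\le\tfrac{13}9\,\delta^*(\mu,r).
\end{align}
Furthermore, $\delta_{ach}(\mu,r)=\delta^*(\mu,r)$ if $\rho\le2$ or $t\ge\min\{m+1,M\}$.
\end{proposition}
\begin{proof}
See Appendix~\ref{app:gap}.
\end{proof}

These cases of equality contain the optimality regimes of \cite[Proposition 5]{ZS}. For completeness, Appendix~\ref{app:forms} recovers the closed-form expressions of \cite{ZS} from \eqref{eq:exact}.

\begin{remark}
The constant $13/9$ is best possible. Take $K_T=2$, $K_R=n_T+1$, $t=1$ and $\rho>9/4$. Then $m=M=2$, and $A(i)=1+c(2-i)$ is linear, so $\delta_{ach}=1+a/\rho$. On the other hand, $\delta^*\le e(1)=a$. The ratio is at least $1/a+1/\rho$, which tends to $13/9$ as $n_T\to\infty$ and $\rho\to9/4$. Here the scheme pays for a second copy of every packet in order to serve just one more user per block. \QEDA
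\end{remark}

\section{Pipelined Fronthaul-Edge Transmission}\label{sec:pipe}
Propositions~\ref{pro:ach} and~\ref{pro:con} control the two latencies separately, so they also settle the pipelined mode.

\subsection{System Model and Performance Metric}
The fronthaul links and the wireless channel now operate concurrently. An EN may use a packet in a block only if it holds the packet when the block begins. As in the block-Markov scheme of \cite[Sec.~VI-B]{ZS}, the fronthaul transfer of a packet may be spread over several blocks. The NDT of a policy is its worst-case normalized completion time, and the minimum NDT $\delta_P^*(\mu,r)$ is defined from it as before.

\subsection{Minimum NDT}
\begin{proposition}\label{pro:pipe}
For all $\mu\in[0,1]$ and $r\ge0$, the minimum NDT under pipelined transmission is
\begin{align}\label{eq:pipe}
\delta_P^*(\mu,r)=\min_{1\le x\le K_T}\max\{e(x),f(x)\}.
\end{align}
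\end{proposition}
\begin{proof}
The completion time is at least $\max\{\delta_E,\delta_F\}$. The proof of Proposition~\ref{pro:con} applies unchanged, since a packet $p$ has at most $j_p$ holders when it is transmitted. This gives the lower bound.

For the upper bound, we use block-Markov transmission \cite{STS,ZS}. Cut each file into $n$ equal subfiles, and apply the policy of Proposition~\ref{pro:ach} to each. In round $l=1,\dots,n+1$, the cloud sends the packets for subfile $l$ (if $l\le n$) while the ENs deliver subfile $l-1$ (if $l\ge2$). Each round lasts at most $(\max\{e(x),f(x)\}+\epsilon)/n$. Let $n\to\infty$ and $\epsilon\to0$. Joint convexity again shows that the l.c.e.\ has no effect.
\end{proof}

The bounds of \cite{ZS} are expressed through the larger root $m_{eq}=(t+\sqrt{t^2+4\rho})/2$ of the equation $x(x-t)=\rho$. Note that $m_{eq}<1$ exactly when $t<1-\rho$.

\begin{proposition}\label{pro:gapp}
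If $t<1-\rho$, then $\delta_P^*(\mu,r)=\max\{c(1-t),1\}$. Otherwise, with $z=\min\{m_{eq},M\}\ge1$, we have
\begin{align}\label{eq:gapp}
\max\Big\{\frac az,1\Big\}\le\delta_P^*(\mu,r)\le\max\Big\{\frac a{\lfloor z\rfloor},1\Big\}.
\end{align}
The two bounds coincide when $z$ is an integer, and their ratio is always less than $2$.
\end{proposition}
\begin{proof}
See Appendix~\ref{app:gapp}.
\end{proof}

The pipelined NDT $\delta_{p,ach}$ of \cite{ZS} equals $\max\{c(1-t),1\}$ in the first range, and the l.c.e.\ of the upper bound in \eqref{eq:gapp} in the second. Since $\delta_P^*$ is convex, we obtain $\delta_P^*\le\delta_{p,ach}\le2\delta_P^*$. The lower bound in \eqref{eq:gapp} and the cases of equality are those of \cite[Propositions 8 and 9]{ZS}.

\section{Conclusions}\label{sec:con}
With uncoded packets and one-shot linear precoding, the latency of an F-RAN is governed by the average multiplicity $x$ of the requested packets. The best edge and fronthaul latencies are $e(x)$ and $f(x)$, and one scheme approaches both. Minimizing their sum or their maximum gives the exact serial or pipelined NDT, from which the approximate characterizations of \cite{ZS} follow by rounding. We have not considered caches at the users. A natural next step is to combine the present count of fronthaul copies with the converse of \cite{LBE}, with the aim of closing the gap in \cite{SZSKM}.

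\appendices
\section{Proof of Proposition~\ref{pro:gap}}\label{app:gap}
Choosing $x=\max\{m,\lfloor t\rfloor\}$ in \eqref{eq:exact} gives $\delta^*\le A(\lfloor t\rfloor)$. As $\delta^*$ is convex, it follows that $\delta^*\le\delta_{ach}$. For the other claims, note that $\delta_{ach}$ is convex, while $\delta^*$, where finite, is linear between consecutive integers $t$. It is hence enough to compare $A(t)$ with $\delta^*$ for integer $t$. If $r=0$, then $m=m_0=1$ and the two are equal, so let $r>0$.

By the definition of $m$,
\begin{align}\label{eq:round}
c\le\frac a{(m-1/2)^2}\ \text{ if }m>1,\qquad\text{and}\qquad c\ge\frac a{(m+1/2)^2}\ \text{ if }m<M.
\end{align}
By \eqref{eq:e}, the saving due to one more copy satisfies
\begin{align}\label{eq:save}
e(j)-e(j+1)\le\frac a{j(j+1)},
\end{align}
with equality if $j+1<M$, and it vanishes if $j\ge M$. The saving therefore exceeds $c$ for $j\le m-2$, and is less than $c$ for $j\ge m+1$. Hence $|m-m_0|\le1$.

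We have $A(t)=\delta^*$ whenever $m=m_0$ or $t\ge\max\{m,m_0\}$. This covers the stated cases of equality, because $\rho\le2$ gives $m=m_0=1$ by \eqref{eq:save}, and $\max\{m,m_0\}\le\min\{m+1,M\}$.

In the remaining case, $m=m_0\pm1$ and $t\le\min\{m,m_0\}$, so that
\begin{align}
A(t)-\delta^*=e(m)-e(m_0)+c\,(m-m_0)\qquad\text{and}\qquad\delta^*\ge e(m_0)\ge\frac a{m_0}.
\end{align}
If $m=m_0+1$, then $e(m)\le e(m_0)$, and \eqref{eq:round} yields
\begin{align}
A(t)-\delta^*\le c\le\frac a{(m_0+1/2)^2}\le\frac49\cdot\frac a{m_0}.
\end{align}
If $m=m_0-1$, then $m<M$, and \eqref{eq:round} and \eqref{eq:save} yield
\begin{align}
A(t)-\delta^*\le\frac a{m(m+1)}-\frac a{(m+1/2)^2}=\frac1{m(2m+1)^2}\cdot\frac a{m_0}\le\frac19\cdot\frac a{m_0}.
\end{align}
Either way, $A(t)\le\frac{13}9\delta^*$. \QEDA

\section{Proof of Proposition~\ref{pro:gapp}}\label{app:gapp}
For $r>0$, the function $f$ is non-decreasing and $f(m_{eq})=a/m_{eq}$. Hence
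\begin{align}\label{eq:cross}
f(x)\le\frac ax\ \text{ for }x\le m_{eq},\qquad\text{and}\qquad f(x)\ge\frac a{m_{eq}}\ \text{ for }x>m_{eq}.
\end{align}
Both inequalities also hold for $r=0$, where $m_{eq}=t$.

If $m_{eq}<1$, then $f(1)\ge a$, so the choice $x=1$ in \eqref{eq:pipe} gives $\max\{f(1),1\}$. No other choice does better, since $f(x)\ge f(1)$ and $e(x)\ge1$.

If $m_{eq}\ge1$, then $x=\lfloor z\rfloor$ satisfies $f(x)\le a/x\le e(x)$, which gives the upper bound in \eqref{eq:gapp}. For the lower bound, we may restrict \eqref{eq:pipe} to $x\le M$, as $e$ is constant beyond $M$. If $x\le z$, then $e(x)\ge a/z$. If $z<x\le M$, then $z=m_{eq}$, and $f(x)\ge a/z$ by \eqref{eq:cross}. In both cases $e(x)\ge1$. Finally, the ratio of the two bounds is at most $z/\lfloor z\rfloor<2$. \QEDA

\section{The Closed-Form Serial Expressions}\label{app:forms}
The lower bound of \cite[Proposition 4]{ZS} can be written as $\max\{a/y+c(y-t),1\}$, where $y$ is the point of the interval $I=[\max\{1,t\},\max\{M,t\}]$ that is nearest to $\sqrt\rho$. The point $y$ minimizes $a/x+c(x-t)$ over $I$. By \eqref{eq:exact}, we have $\delta^*=e(x)+c(x-t)$ at $x=\max\{m_0,t\}\in I$. The bound now follows from $e(x)\ge\max\{a/x,1\}$.

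There are two regimes in \cite[Proposition 5]{ZS}. For $t\in\{m+1,\dots,M\}\cup(M,K_T]$, we have $t\ge m_0$, and \eqref{eq:exact} gives $\delta^*=e(t)=\max\{a/t,1\}$, as stated there. For $t\le1$ and $\rho\le1$, we have $m_0=1$, and \eqref{eq:exact} gives
\begin{align}\label{eq:small}
\delta^*=\max\{a,1\}+c(1-t).
\end{align}
When $n_T\le K_R$, this is the value $\max\{a+c(1-t),1\}$ printed in \cite{ZS}. When $n_T>K_R$, the printed value should be replaced by \eqref{eq:small}, since the edge transmission alone takes at least one unit of time. The scheme of \cite{ZS} is optimal in both cases, by Proposition~\ref{pro:gap}.

\end{document}
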